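# A short proof of existence for the planar Schrödinger–Poisson system with a positive potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azzollini proved that the system $-\Delta u+\phi u+W'(u)=0$, $\Delta\phi=u^2$ in $\mathbb R^2$ has a nontrivial solution when $W\ge 0$ satisfies either of two growth conditions. We give a short self-contained proof that covers both cases at once. It consists of one application of the mountain pass theorem and an elementary a priori bound on the mass. It uses no monotonicity trick, no Pohozaev identity and no compactness up to translations. It also gives a positive, radially nonincreasing solution, and it allows quartic growth with a small coefficient.

## 1. Introduction

Integrals without limits are over $\mathbb R^2$. Let
$$E=\Big\{u\in H^1(\mathbb R^2):\int\log(2+|x|)\,u^2<\infty\Big\},\qquad \phi_u=\frac1{2\pi}\log|\cdot|*u^2 ,$$
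so that $\Delta\phi_u=u^2$. We look for $u\in E\setminus\{0\}$ that solves
$$-\Delta u+\phi_u u+W'(u)=0 \tag{P}$$
weakly, with test functions in $E$. This is the Euler–Lagrange equation of
$$I(u)=\frac12\int|\nabla u|^2+\frac14\int\phi_uu^2+\int W(u).$$
The potential must be exactly $\phi_u$, with no added constant. A critical point under a mass constraint, as in [CJ], is therefore not enough.

### Known results

The variational framework is due to Stubbe [S] and Cingolani–Weth [CW]. Sign-changing potentials such as $W(s)=s^2/2-|s|^p/p$ were treated in [CW] for $p\ge4$ and by Du–Weth [DW] for $p>2$. Wen, Chen and Rădulescu [WCR] treated the zero mass case under a monotonicity assumption. For general $W\ge0$, the best result I know is the main theorem of [A], which is Theorem 1.2 in the arXiv version.

**Theorem A (Azzollini).** *Let $W\in C^1(\mathbb R)$, $W\ge0$ and $W(0)=0$. Assume one of the following.*

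- **(W3)** $|W'(s)|\le C_1|s|+C_2|s|^{p-1}$, *with* $2<p<3$.
- **(W3′)** $W(s)\le C_1s^2+C_2|s|^p$, *with* $2<p<4$, *and* $0\le W'(s)s\le4W(s)$.

*Then* (P) *has a nontrivial solution.*

The proof in [A] is the only one I know. It has five ingredients:

1. a splitting of the logarithmic kernel, together with the Hardy–Littlewood–Sobolev inequality;
2. Jeanjean's monotonicity trick, used to solve a sequence of perturbed problems;
3. the Pohozaev identity of [DW], whose proof there uses the regularity and exponential decay results of [CW];
4. two separate estimates, one for (W3) and one for (W3′);
5. the compactness argument of [CW, Proposition 3.1], used twice, the second time up to translations.

The method of [DW] offers an alternative to the monotonicity trick, namely a minimax principle with an extra scaling variable. It still relies on the Pohozaev functional and on ingredients 1 and 5.

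### What is new

We prove a stronger statement, and we import none of these five ingredients.

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $W\in C^1(\mathbb R)$, $W\ge0$ and $W(0)=0$. Suppose that for some $a\ge0$*
$$|W'(s)|\le as+\varepsilon s^3\qquad\text{for all }s\ge0. \tag{H}$$
*Then* (P) *has a positive, radial, nonincreasing solution $u\in E\cap C^2(\mathbb R^2)$.*

**Theorem 1 implies Theorem A.** Each of (W3) and (W3′) gives $|W'(s)|\le C(s+s^{p-1})$ for $s\ge0$, with $1<p-1<3$. By Young's inequality, (H) then holds for every $\varepsilon>0$ with a suitable $a$.

So every exponent $p<4$ is allowed without the condition $0\le W'(s)s\le4W(s)$. Quartic growth, which was not reached in [A], is allowed with a small coefficient. The remark at the end shows that some smallness is necessary. The results of [A] on the system with the opposite sign are not discussed here.

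The idea of the proof is to subtract from $I$ a rapidly increasing function of the mass $\int u^2$ that vanishes for mass at most $L$. Compactness is then easy, and we get a nonnegative solution of (P) with $\phi_u$ replaced by $\phi_u-\lambda$ for some $\lambda\ge0$ (Lemma 2). All such solutions have mass below a fixed constant, whatever $\lambda\ge0$ is (Lemma 3). If $L$ is this constant, the penalty is inactive and $\lambda=0$.

**Credit.** Penalizing the mass is a device used by Buffoni, Esteban and Séré [BES] to find solutions of prescribed mass. Modifying a problem and then removing the modification by a priori bounds is classical; see [FLN]. The use of symmetry to control the weighted norm follows Chen–Tang [CT]. The use of Cerami sequences follows [CW], and Step 3 of Lemma 2 is a radial form of their convergence argument. Identity (8) is Jacobi's. To my knowledge, Lemma 3 and its combination with the penalty are new.

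### Tools

We use the Sobolev and Rellich embeddings, the strong maximum principle, Ladyzhenskaya's inequality
$$\|u\|_4^4\le C\|u\|_2^2\|\nabla u\|_2^2, \tag{1}$$
and the mountain pass theorem in Cerami's form [E, Ch. IV, §1]:

> Let $X$ be a Hilbert space, $J\in C^1(X,\mathbb R)$ and $e\in X$. Let $c=\inf_\gamma\max_tJ(\gamma(t))$, where $\gamma$ runs over the continuous paths from $0$ to $e$. If $c>\max\{J(0),J(e)\}$, then there are $u_n\in X$ with $J(u_n)\to c$ and $(1+\|u_n\|)\|J'(u_n)\|\to0$.

## 2. The radial setting

Let $W$ be as in Theorem 1. Until Section 5, the number $\varepsilon>0$ in (H) is arbitrary. Write
$$M(u)=\int u^2,\qquad K(u)=\int|\nabla u|^2,\qquad V(u)=\int\phi_uu^2,\qquad \omega(x)=1+\big|\log|x|\big|.$$
Let $X$ be the Hilbert space of radial functions in $H^1(\mathbb R^2)$ with
$$\|u\|^2=\langle u,u\rangle=K(u)+\int\omega u^2<\infty .$$
Since $\omega\in L^2_{\rm loc}$ and $H^1\subset L^4$, these are exactly the radial functions in $E$. Since $\omega\to\infty$ at infinity, Rellich's theorem and (1) show that $X$ embeds compactly in $L^2$ and in $L^4$.

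The mean of $\log|x-y|$ over the circle $|y|=s$ is $\log\max\{|x|,s\}$. This gives Newton's formula
$$\phi_u(x)=\frac1{2\pi}\int\log\max\{|x|,|y|\}\,u(y)^2\,dy\qquad(u\in X). \tag{2}$$
The kernel $\log\max\{|x|,|y|\}$ is at most $\omega(x)\omega(y)$ in absolute value. It is also at least $\log|x|\ge\frac12\omega(x)-b(x)$, where $b=(\frac12\omega-\log|x|)^+$ has compact support and lies in $L^2$. Hence, for $u,h\in X$,
$$|\phi_u|\le\|u\|^2\omega,\qquad \int\phi_uh^2\ge M(u)\Big(\frac1{4\pi}\int\omega h^2-C\|h\|_4^2\Big). \tag{3}$$
Taking $h=u$ and using (1), Young's inequality and $W\ge0$, we get
$$I(u)\ge\frac14K(u)+\frac{M(u)}{16\pi}\int\omega u^2-CM(u)^3. \tag{4}$$

We say that $u$ is a **$\lambda$-solution** if $u\in X\setminus\{0\}$, $u\ge0$, and
$$\int\nabla u\cdot\nabla h+\int\big((\phi_u-\lambda)u+W'(u)\big)h=0\qquad\text{for all }h\in X. \tag{5}$$

## 3. The penalized problem

**Lemma 2.** *For every $L\ge1$ there are $\lambda\ge0$ and a $\lambda$-solution $u$ such that $\lambda=0$ if $M(u)\le L$.*

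*Proof.* Let $G(t)=\exp\big([(t-L)^+]^2\big)-1$. Write $u=u^+-u^-$ and define on $X$
$$J(u)=I(u^+)-G(M(u^+))+\tfrac12\|u^-\|^2 .$$

This functional is $C^1$. Indeed, its gradient terms add up to $\frac12K(u)$. The maps $u\mapsto(u^\pm)^2$ are $C^1$ from $X$ to $L^1(\omega\,dx)$, and the kernel in (2) defines a bounded bilinear form on $L^1(\omega\,dx)$. Finally, $\int W(u^+)$ is $C^1$ on $L^2\cap L^4$ by (H).

The derivative is
$$J'(u)h=\int\nabla u^+\cdot\nabla h+\int\Big(\big(\phi_{u^+}-2G'(M(u^+))\big)u^++W'(u^+)\Big)h-\langle u^-,h\rangle. \tag{6}$$
So it suffices to find a nonzero critical point $u\ge0$ and to put $\lambda=2G'(M(u))$.

**Step 1: a nonnegative Cerami sequence.** Fix a small $\delta\in(0,1)$. By (4), $J\ge\delta^2/(16\pi)-C\delta^3>0$ on the set $\{M(u^+)=\delta\}$. For fixed $0\le v\in X\setminus\{0\}$ we have
$$J(tv)\le C(1+t^4)-G(t^2M(v))\to-\infty\qquad(t\to\infty).$$
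Take $e=tv$ with $J(e)<0=J(0)$ and $M(e)>\delta$. Every path from $0$ to $e$ meets $\{M(u^+)=\delta\}$. Hence there are $u_n\in X$ with
$$J(u_n)\to c>0,\qquad(1+\|u_n\|)\|J'(u_n)\|\to0 .$$

Taking $h=u^-$ in (6) gives $\|u^-\|\le\|J'(u)\|$, and then (6) gives $\|J'(u^+)\|\le2\|J'(u)\|$. We may therefore replace $u_n$ by $u_n^+$ and assume $u_n\ge0$. Write $M_n,K_n,V_n$ for $M(u_n),K(u_n),V(u_n)$.

**Step 2: boundedness.** We have $I(u_n)\le C+G(M_n)$, so (4) gives
$$K_n+M_n\int\omega u_n^2\le C\big(1+M_n^3+G(M_n)\big). \tag{7}$$
From $J'(u_n)u_n\to0$, together with $W\ge0$, (H) and (1), we get
$$2M_nG'(M_n)=K_n+V_n+\int W'(u_n)u_n+o(1)\le4I(u_n)+CM_n(1+K_n)+o(1).$$
By (7), this gives $G'(M_n)\le C\big(M_n^3+G(M_n)\big)$ whenever $M_n\ge1$. But $G'(t)/(t^3+G(t))\to\infty$ as $t\to\infty$. So $M_n$ is bounded, and by (7) so is $K_n$.

Suppose $M_n\to0$ along a subsequence. Then $\|u_n\|_4\to0$ by (1), so the terms containing $W$ and $G$ tend to zero. This leaves $K_n+V_n\to0$ and $\frac12K_n+\frac14V_n\to c$. Thus $V_n\to-4c<0$, which contradicts (3).

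So $\liminf M_n>0$, and (7) shows that $(u_n)$ is bounded in $X$.

**Step 3: convergence.** Pass to a subsequence with $u_n\rightharpoonup u\ge0$ in $X$, and put $h_n=u_n-u$. Then $h_n\to0$ in $L^2\cap L^4$. Being bounded in $L^2(\omega\,dx)$, the sequence $|h_n|$ tends weakly to $0$ in that space. By (3),
$$\Big|\int\phi_{u_n}uh_n\Big|\le C\int\omega\,u\,|h_n|\to0 .$$
The terms of $J'(u_n)h_n$ containing $W'$ and $G'$ also tend to zero, as does $\int\nabla u\cdot\nabla h_n$. Using (3) once more,
$$o(1)=J'(u_n)h_n=K(h_n)+\int\phi_{u_n}h_n^2+o(1)\ge K(h_n)+\frac{M_n}{4\pi}\int\omega h_n^2+o(1).$$
Hence $u_n\to u$ in $X$. Therefore $J'(u)=0$ and $J(u)=c>0$, so $u\ne0$. ∎

## 4. The a priori bound

**Lemma 3.** *Let $u$ be a $\lambda$-solution with $\lambda\ge0$. Then $u$ is $C^2$, positive and radially nonincreasing, and*
$$M(u)\le C_0\big(1+a+\varepsilon M(u)\big),$$
*where $C_0\ge1$ is an absolute constant.*

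*Proof.* Write $\phi=\phi_u$, $M=M(u)$ and $A=1+a+\varepsilon M$. Let $m(r)=\int_{|x|<r}u^2$. We regard radial functions as functions of $r=|x|$. In this proof $C$ denotes absolute constants.

**Step 1: the shape of $u$.** By (3), (H) and Sobolev's embedding, $f=(\phi-\lambda)u+W'(u)$ lies in $L^4_{\rm loc}(\mathbb R^2)$. Equations (5) and (2) give
$$ru'(r)=\int_0^rf(s)\,s\,ds,\qquad r\phi'(r)=\int_0^ru(s)^2\,s\,ds=\frac{m(r)}{2\pi}\ge0 .$$
The first integral is $O(r^{3/2})$ as $r\to0$, by Hölder's inequality. So $u\in C^1[0,\infty)$ and $u'(0)=0$. Then $\phi$ and $f$ are continuous, and the same formulas show that $u,\phi\in C^2(\mathbb R^2)$, with $\Delta u=f$ and $\Delta\phi=u^2$. On each ball, $|f|$ is bounded by a multiple of $u$. Hence $u>0$ by the strong maximum principle.

Suppose $u'(r_0)>0$. Let $\alpha$ be the last zero of $u'$ in $[0,r_0)$. Since $u\in L^2$ and $u(r_0)>u(\alpha)>0$, there is a first $\beta>r_0$ with $u(\beta)=u(\alpha)$. On $[\alpha,\beta]$ we have $u\ge u(\alpha)$.

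Multiply $u''+u'/r=f$ by $u'$ and integrate over $[\alpha,\beta]$. The term $W'(u)u'$ integrates to zero, and an integration by parts gives
$$0<\frac12u'(\beta)^2+\int_\alpha^\beta\frac{(u')^2}{r}\,dr=\int_\alpha^\beta(\phi-\lambda)uu'\,dr=-\frac12\int_\alpha^\beta\phi'\,\big(u^2-u(\alpha)^2\big)\,dr\le0 .$$
This contradiction shows that $u$ is nonincreasing.

**Step 2: two test functions.** By monotonicity, $\pi r^2u(r)^2\le M$. So $q=W'(u)/u$ satisfies
$$|q|\le a+\varepsilon u^2\le CA\qquad\text{for } r\ge\tfrac14 .$$
For a bounded radial Lipschitz function $\eta$, taking $h=\eta^2u$ in (5) gives
$$\int|\nabla(\eta u)|^2+\int(\phi-\lambda+q)\,\eta^2u^2=\int|\nabla\eta|^2u^2. \tag{8}$$

First take $\eta=\zeta/u$, where $\zeta$ is a fixed smooth radial function supported in $\{\frac14<r<\frac12\}$ with $\int\zeta^2=1$. The right side of (8) is nonnegative and $\phi$ is nondecreasing, so
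$$0\le\lambda\le\phi(\tfrac12)+CA. \tag{9}$$

Next take $\eta=0$ for $r\le\frac12$, $\eta=1$ for $r\ge1$, and $\eta$ linear in $r$ in between. Then (8) gives $\int(\phi-\lambda)\eta^2u^2\le CAM$. The function $D=\phi-\phi(\frac12)$ is nonnegative for $r\ge\frac12$, and $D\le\phi-\lambda+CA$ by (9). Therefore
$$\int_{|x|>1}Du^2\le CAM. \tag{10}$$

**Step 3: conclusion.** Since $u$ is nonincreasing, $m(r/2)\ge m(r)/4$. For $r\ge1$, restrict the integral $D(r)=\int_{1/2}^r\frac{m(s)}{2\pi s}\,ds$ first to $[r/2,r]$ and then to $[1,r]$. This gives
$$D(r)\ge\frac{\log2}{8\pi}\,m(r)\qquad\text{and}\qquad D(r)\ge\frac{m(1)}{2\pi}\log r. \tag{11}$$
We have $\int_{|x|>1}m\,u^2=\int_1^\infty m\,m'\,dr=\frac12(M^2-m(1)^2)$. Also $\frac1{2\pi}\int_{|x|>1}\log|x|\,u^2=\phi(1)$ by (2). So inserting the two bounds (11) in (10) yields
$$M^2-m(1)^2\le CAM\qquad\text{and}\qquad m(1)\,\phi(1)\le CAM. \tag{12}$$

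By (11) and (9), $m(1)\le CD(1)\le C(\phi(1)+A)$. Multiplying by $m(1)\le M$ and using the second inequality in (12), we get $m(1)^2\le CAM$. Adding the first inequality in (12) gives $M^2\le CAM$, as claimed. ∎

## 5. Proof of Theorem 1

Take $\varepsilon=1/(2C_0)$ and $L=2C_0(1+a)$. Let $u$ and $\lambda$ be given by Lemma 2. By Lemma 3, $u$ is $C^2$, positive and nonincreasing, and $M(u)\le L$. Hence $\lambda=0$.

Since $u$ and $\phi_u$ are radial, the left side of (5) does not change when $h\in E$ is replaced by its average over rotations, which lies in $X$. So (5) holds with $\lambda=0$ for all $h\in E$. Thus $u$ solves (P). ∎

**Remark (some smallness of $\varepsilon$ is necessary).** Young's convolution inequality and $\int_{|x|<1}\log(1/|x|)\,dx=\pi/2$ give $V(u)\ge-\frac14\|u\|_4^4$ for all $u\in E$. Let $W(s)=\kappa s^4/4$ with $\kappa\ge\frac14$. Testing (P) with $u$ gives
$$0=K(u)+V(u)+\kappa\|u\|_4^4\ge K(u),$$
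so $u=0$ is the only solution.
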